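\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\IC}{\operatorname{IC}}

\begin{document}

\title[Orbit closures as generic extensions]{Orbit closures as generic extensions: conormal spaces, desingularizations, and Lusztig sheaves}
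\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which orbit closures of an arbitrary acyclic quiver belong to Reineke's composition monoid. The conormal space to the orbit of any representation defines a filtration of that representation, and we prove that this filtration exhibits the orbit closure birationally as a generic extension. It follows that an orbit closure lies in the composition monoid if and only if the representation and its conormal space generate a nilpotent algebra. In this case it is desingularized by a homogeneous vector bundle. We deduce that, for orbits of representations with large multiplicities, Lusztig sheaves are characterized by their singular support. We also show that every rigid module over a preprojective algebra lies over an orbit whose closure is in the composition monoid.
\end{abstract}
\maketitle

\section{Introduction}

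Orbit closures of Dynkin quivers have a simple description in terms of flags: each of them consists of all representations having a filtration with prescribed dimension vectors \cite{R1}. The dimension vectors can be chosen so that the variety of filtered representations is a desingularization \cite{R3}. Both statements fail for other quivers. The aim of this paper is to find, for every acyclic quiver, the orbits for which they remain true.

Let $Q$ be a finite acyclic quiver and let $k$ be an algebraically closed field of any characteristic. We write $R_\bd$ for the space of representations of dimension vector $\bd$, and $\cO_X\subset R_\bd$ for the orbit of $X$ under the base change group $G_\bd$. Given irreducible closed invariant subsets $\cZ\subset R_\bd$ and $\cZ'\subset R_\be$, let $\cZ*\cZ'$ be the set of representations having a subrepresentation in $\cZ'$ with quotient in $\cZ$. This product, the \emph{generic extension}, is associative. The submonoid generated by the simple representations is Reineke's \emph{composition monoid} $\mathcal C(Q)$, see \cite{R2}. Its elements are the sets
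\[
R_{\bd^m}*\dots*R_{\bd^1}.
\]
For Dynkin quivers these are exactly the orbit closures. Extended Dynkin quivers were treated by Wolf \cite{W}, and nilpotent representations of cyclic quivers by Deng and Du \cite{DD}. For general wild quivers we know of no earlier criterion for an orbit closure to belong to $\mathcal C(Q)$.

Our answer is in terms of the conormal space $\cN(X)\simeq\Ext^1(X,X)^*$ to the orbit. If $X$ is given by linear maps $x_a$, then an element $\xi\in\cN(X)$ is a collection of linear maps $\xi_a$ along the reversed arrows. We put $U_0=0$ and define inductively
\begin{equation}\label{Eq:Filt}
U_j=\text{the largest subrepresentation $U\subset X$ with }\cN(X)\,U\subset U_{j-1}.
\end{equation}
We call $U_0\subset U_1\subset U_2\subset\cdots$ the \emph{conormal filtration} of $X$, and we denote by $\bd^j$ the dimension vector of $U_j/U_{j-1}$. The filtration need not exhaust $X$. It is defined by first-order data, but it controls the whole orbit closure.

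\begin{thma}
For every representation $X$ and every $m\ge1$ we have:
\begin{itemize}
\item[a)] The representations $U_j/U_{j-1}$ are rigid, and
\[
\overline{\cO}_X=\overline{\cO}_{X/U_m}*R_{\bd^m}*\dots*R_{\bd^1}.
\]
\item[b)] Let $Y_m$ be the variety of pairs consisting of a point $X'\in R_\bd$ and a chain $F_1\subset\dots\subset F_m$ of subrepresentations of $X'$, such that $\mathbf{dim}\,F_j=\mathbf{dim}\,U_j$ and $X'/F_m\in\overline{\cO}_{X/U_m}$. Then $Y_m$ is irreducible, and the projective morphism $Y_m\to\overline{\cO}_X$ is an isomorphism over $\cO_X$.
\end{itemize}
\end{thma}

Let $\cA(X)\subset\End_k(X)$ be the algebra without unit generated by all $x_a$ and all $\xi_a$ with $\xi\in\cN(X)$. We denote by $\Lambda_\bd$ Lusztig's nilpotent variety and by $\langle\cdot,\cdot\rangle$ the Euler form. The criterion is the following.

\begin{thmb}
Let $X\in R_\bd$ have total dimension $n\ge1$. The following are equivalent:
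\begin{enumerate}
\item $\overline{\cO}_X$ belongs to the composition monoid.
\item $U_m=X$ for some $m$.
\item The algebra $\cA(X)$ is nilpotent.
\item For every $r\ge1$, the conormal bundle of $\cO_{X^r}$ is contained in $\Lambda_{r\bd}$.
\item The inclusion in (4) holds for some $r\ge n^2$.
\item $X$ has a filtration whose layers, numbered from the bottom, have dimension vectors $\be^1,\dots,\be^m$ with $\dim\Ext^1(X,X)=-\sum_{j<l}\langle\be^j,\be^l\rangle$.
\end{enumerate}
For $m$ as in (2), the variety $Y_m$ is a homogeneous vector bundle over a product of partial flag varieties, and it desingularizes $\overline{\cO}_X$.
\end{thmb}

Thus Reineke's desingularization, a collapsing in the sense of Kempf \cite{K}, extends to every orbit closure that can be described by flags at all. Condition (2) is checked, and the desingularization is found, by linear algebra.

Our first application concerns the simple perverse sheaves which form Lusztig's canonical basis \cite{L1}. They are known explicitly in finite and affine type, see \cite{L2,LL}. Their singular supports lie in $\Lambda_\bd$. The converse, that this property characterizes them among simple equivariant perverse sheaves, is a conjecture going back to Lusztig. Hennecart \cite{H} proved it for affine quivers. We obtain the following for all acyclic quivers.

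\begin{thmc}
Let $k=\mathbb C$.
\begin{itemize}
\item[a)] If $\cA(X)$ is nilpotent, then $\IC(\overline{\cO}_X)$ is a Lusztig sheaf.
\item[b)] Let $X_1,\dots,X_t$ be representations whose dimensions add up to $n$, and let $M=\bigoplus X_i^{m_i}$ with all $m_i\ge n^2$. Then $\IC(\overline{\cO}_M)$ is a Lusztig sheaf if and only if its singular support lies in the nilpotent variety. This holds if and only if $\overline{\cO}_M\in\mathcal C(Q)$.
\end{itemize}
\end{thmc}

Part b) is only a special case of the conjecture. We do not treat sheaves whose support has no dense orbit, and we do not know whether the bound on the multiplicities can be dropped.

Our second application concerns rigid modules over the preprojective algebra $\Pi$ of $Q$. These include the modules which correspond to cluster monomials in the work of Geiss, Leclerc and Schr\"oer \cite{GLS}. The restriction of such a module to $Q$ is usually not rigid.

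\begin{thmd}
Let $N$ be a finite-dimensional $\Pi$-module with $\Ext^1_\Pi(N,N)=0$, and let $X$ be its restriction to $Q$. Then $X$ satisfies the conditions of Theorem~B. The conormal filtration is a filtration of $N$ by $\Pi$-submodules, its layers are rigid representations of $Q$, and their dimension vectors determine $N$ up to isomorphism among rigid $\Pi$-modules.
\end{thmd}

Section~\ref{Sec:Prelim} fixes notation for conormal spaces and flags. Theorem~A is proved in Section~\ref{Sec:A} and Theorem~B in Section~\ref{Sec:B}. The two applications occupy Sections~\ref{Sec:C} and~\ref{Sec:D}.

\section{Preliminaries on quiver representations}\label{Sec:Prelim}

\subsection{Tangent and conormal spaces}

Let $V=\bigoplus_{i\in Q_0}V_i$ be a graded vector space of dimension vector $\bd$. We put
\[
R_\bd=\bigoplus_{a:i\to j}\Hom(V_i,V_j),\qquad
R_\bd^*=\bigoplus_{a:i\to j}\Hom(V_j,V_i),\qquad
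\fg=\bigoplus_{i\in Q_0}\End(V_i).
\]
All components are regarded as endomorphisms of $V$. For graded subspaces $U,U'\subset V$ and an element $w$ of $R_\bd$ or $R_\bd^*$, the notation $wU\subset U'$ means that $w_aU\subset U'$ for all arrows $a$.

The spaces $R_\bd$ and $R_\bd^*$ are bimodules over the associative algebra $\fg$. They are dual with respect to the pairing $(\xi,w)=\sum_a\operatorname{tr}(\xi_aw_a)$, which satisfies
\[
(\xi,gwh)=(h\xi g,w)\qquad\text{for } g,h\in\fg.
\]

Let $x\in R_\bd$ define the representation $X$, and consider the map
\[
\delta:\fg\to R_\bd,\qquad \delta(g)=gx-xg.
\]
Its kernel is $\End(X)$ and its cokernel is $\Ext^1(X,X)$. The stabilizer $\Aut(X)$ of $x$ is open in $\End(X)$. Hence the orbit map is separable, $\cO_X\simeq G_\bd/\Aut(X)$, and $T_x\cO_X=\delta(\fg)$. The conormal space is
\[
\cN(X)=\delta(\fg)^\perp=\Big\{\xi\in R_\bd^*\ \Big|\ \sum_a(x_a\xi_a-\xi_ax_a)=0\Big\}.
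\]
So the pairs $(x,\xi)$ with $\xi\in\cN(X)$ are the $\Pi$-modules which restrict to $X$. The \emph{nilpotent variety} $\Lambda_\bd$ is the closed set of those $\Pi$-modules $(x,\xi)$ for which the maps $x_a,\xi_a$ generate a nilpotent algebra. The defining equation gives
\begin{equation}\label{Eq:Sums}
\cN(X^r)=\cN(X)\otimes M_r(k),\qquad \cN(X)\oplus\cN(X')\subset\cN(X\oplus X').
\end{equation}

The map $\delta$ is a derivation: $\delta(gh)=g\delta(h)+\delta(g)h$. Pairing this with a conormal vector gives the identity on which the paper rests:
\begin{equation}\label{Eq:Key}
(\xi g,\delta(h))=-(h\xi,\delta(g))\qquad\text{for } \xi\in\cN(X),\ g,h\in\fg.
\end{equation}

\subsection{Flags}\label{Sec:Flags}

Let $0=F_0\subset F_1\subset\dots\subset F_m\subset V$ be graded subspaces. Let $\fp\subset\fg$ and $P\subset G_\bd$ be the subalgebra and the parabolic subgroup preserving them. For $1\le j\le m$ we put
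\[
W_j=\{w\in R_\bd\mid wV\subset F_j\text{ and } wF_l\subset F_l\text{ for all } l<j\}.
\]
Then $W_1\subset\dots\subset W_m$. Choose a splitting $V=V^1\oplus\dots\oplus V^{m+1}$ with $F_l=V^1\oplus\dots\oplus V^l$. The space $W_j$ is the sum of the blocks $V^{l'}\to V^l$ with $l\le\min(j,l')$. Therefore
\begin{equation}\label{Eq:Perp}
W_j^\perp=\{\xi\in R_\bd^*\mid \xi F_l\subset F_{l-1}\text{ for all } l\le j\}.
\end{equation}

Let $\be^j=\mathbf{dim}\,F_j/F_{j-1}$, and let $\cZ$ be an irreducible closed invariant set of representations on $V/F_m$. Denote by $W(\cZ)$ the set of points of $R_\bd$ which preserve all $F_j$ and induce a point of $\cZ$. It is closed, $P$-stable and isomorphic to $W_m\times\cZ$. The morphism
\begin{equation}\label{Eq:Collapse}
\pi:G_\bd\times^PW(\cZ)\to R_\bd
\end{equation}
is projective, and its image is $\cZ*R_{\be^m}*\dots*R_{\be^1}$. If $F_m=V$, then the source is a vector bundle over $G_\bd/P$. Counting the blocks $V^j\to V^l$ with $j<l$ in $\fg$ and in $R_\bd$ gives, in this case,
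\begin{equation}\label{Eq:Dim}
\dim G_\bd\times^PW_m=\dim R_\bd+\sum_{j<l}\langle\be^j,\be^l\rangle.
\end{equation}

\section{The conormal filtration: proof of Theorem A}\label{Sec:A}

The subrepresentations satisfying the condition in \eqref{Eq:Filt} are closed under sums, so $U_j$ is well defined. Induction on $j$ shows that $U_{j-1}\subset U_j$. We first observe that the conormal filtration bounds every factorization of the kind we are looking for.

\begin{lemma}\label{Lem:Bound}
Suppose that $\overline{\cO}_X=\cZ*R_{\be^m}*\dots*R_{\be^1}$. Let $F_1\subset\dots\subset F_m$ be subrepresentations of $X$ with layers of dimension vectors $\be^j$ and with $X/F_m\in\cZ$. Then $F_j\subset U_j$ for all $j$.
\end{lemma}

\begin{proof}
The affine space $x+W_m$ attached to $F_\bullet$ lies in $\overline{\cO}_X$. Since $\cO_X$ is open in its closure, we get $W_m\subset T_x\cO_X$, that is, $\cN(X)\subset W_m^\perp$. By \eqref{Eq:Perp} we have $\cN(X)F_j\subset F_{j-1}$, and the claim follows by induction on $j$.
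\end{proof}

For the rest of this section we fix $m$ and use the notation of Section~\ref{Sec:Flags} with $F_j=U_j$. By \eqref{Eq:Filt} and \eqref{Eq:Perp} we have $\cN(X)\subset W_m^\perp$. Equivalently, $W_m\subset\delta(\fg)$. Thus the space
\[
E=\delta^{-1}(W_m)\subset\fg
\]
satisfies $\delta(E)=W_m$. This only says that $x+W_m$ is tangent to the orbit. To see that it lies in the orbit closure, we show that the elements of $E$ preserve the filtration.

\begin{lemma}\label{Lem:Max}
Let $g\in E$ and $1\le j\le m$. If $\xi gU_j\subset U_{j-1}$ for all $\xi\in\cN(X)$, then $gU_j\subset U_j$.
\end{lemma}

\begin{proof}
For every arrow $a$ we have
\[
x_agU_j\subset gx_aU_j+\delta(g)_aU_j\subset gU_j+U_j.
\]
So $U_j+gU_j$ is a subrepresentation. Every $\xi\in\cN(X)$ maps it into $U_{j-1}$. By maximality it equals $U_j$.
\end{proof}

\begin{proposition}\label{Prop:Main}
We have $E\subset\fp$. In particular, $W_m\subset\delta(\fp)$ and $\End(X)\subset\fp$.
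\end{proposition}

\begin{proof}
We prove by induction on $j\le m$ that every element of $E$ preserves $U_0,\dots,U_j$. This is clear for $j=0$. Let $j\ge1$, and assume that every element of $E$ preserves $U_0,\dots,U_{j-1}$.

\emph{Step 1: if $\delta(g)\in W_j$, then $g\in\fp$.} Let $\xi\in\cN(X)$ and $h\in E$. For $l\le j$, the induction hypothesis gives
\[
h\xi U_l\subset hU_{l-1}\subset U_{l-1}.
\]
Hence $h\xi\in W_j^\perp$ by \eqref{Eq:Perp}, and \eqref{Eq:Key} yields
\[
(\xi g,\delta(h))=-(h\xi,\delta(g))=0.
\]
As $\delta(E)=W_m$, this means that $\xi g\in W_m^\perp$. So $\xi gU_l\subset U_{l-1}$ for all $l\le m$ and all $\xi\in\cN(X)$. Since $g\in E$, Lemma~\ref{Lem:Max} shows that $g\in\fp$.

\emph{Step 2: every $h\in E$ preserves $U_j$.} Let $\xi\in\cN(X)$ and $w\in W_j$. Write $w=\delta(g)$. By Step~1 we have $g\in\fp$, and therefore $g\xi\in W_m^\perp$. We apply \eqref{Eq:Key} with the roles of $g$ and $h$ exchanged:
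\[
(\xi h,w)=-(g\xi,\delta(h))=0.
\]
Thus $\xi h\in W_j^\perp$, and in particular $\xi hU_j\subset U_{j-1}$. Lemma~\ref{Lem:Max} gives $hU_j\subset U_j$, which completes the induction.

The last two assertions follow from $\delta(E)=W_m$ and $\ker\delta\subset E$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $C=X/U_m$ and $\cZ=\overline{\cO}_C$. Then $Y_m=G_\bd\times^PW(\cZ)$ is irreducible, and we consider the morphism $\pi$ of \eqref{Eq:Collapse}.

The tangent space to the orbit $Px\subset W(\cZ)$ contains $\delta(\fp)$. Passing to $V/U_m$ maps $\delta(\fp)$ onto the tangent space of $\cO_C$. By Proposition~\ref{Prop:Main}, the kernel of this map is $W_m$. Hence
\[
\dim Px\ge\dim W_m+\dim\cO_C=\dim W(\cZ).
\]
So $Px$ is dense in $W(\cZ)$, and the orbit of $[1,x]$ is dense in $Y_m$. Since $\pi$ is projective, its image is $\overline{\cO}_X$. This is the formula in a).

For $j\le m$, every point of the representation space of $U_j/U_{j-1}$ is induced by an element of $W_m$, and hence by $\delta(g)$ for some $g\in\fp$. So the map $\delta$ of the representation $U_j/U_{j-1}$ is surjective, which means that this representation is rigid.

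By Proposition~\ref{Prop:Main} we have $\Aut(X)\subset P$. Therefore $gx\mapsto[g,x]$ is a well-defined section of $\pi$ over $\cO_X$, and its image is the dense orbit. In particular $\dim Y_m=\dim\cO_X$. Every orbit in $\pi^{-1}(\cO_X)$ has dimension at least $\dim\cO_X$, so it is the dense one. Hence the section is surjective onto $\pi^{-1}(\cO_X)$, and $\pi$ is an isomorphism over $\cO_X$. This proves b).
\end{proof}

Combining Theorem~A with Lemma~\ref{Lem:Bound}, we obtain a divisibility criterion.

\begin{corollary}\label{Cor:Div}
There is a factorization $\overline{\cO}_X=\cZ*R_\be$ with $\be\ne0$ if and only if some non-zero subrepresentation of $X$ is annihilated by $\cN(X)$.
\end{corollary}

\section{Orbit closures in the composition monoid: proof of Theorem B}\label{Sec:B}

Since $Q$ is acyclic, every $R_\be$ is a product of simple representations: one filters by the vertices, starting from a sink. This is why $\mathcal C(Q)$ consists of all products of spaces $R_\be$.

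We use the following classical theorem of Wedderburn.

\begin{lemma}\label{Lem:Wed}
A finite-dimensional associative $k$-algebra which is spanned by nilpotent elements is nilpotent.
\end{lemma}

\begin{proof}
Otherwise it has a quotient $M_t(k)$ with $t\ge1$. This quotient is not spanned by matrices of trace zero.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1)$\Leftrightarrow$(2). One implication is Lemma~\ref{Lem:Bound} and the other is Theorem~A. If $U_m=X$, then $Y_m=G_\bd\times^PW_m$, so Theorem~A also gives the last assertion.

(2)$\Rightarrow$(3). The maps $x_a$ preserve the conormal filtration, and the components of conormal vectors lower it. So a monomial containing at least $m$ conormal letters is zero. Since $Q$ is acyclic, so is a monomial containing $|Q_0|$ consecutive letters $x_a$. Hence all sufficiently long monomials vanish.

(3)$\Rightarrow$(2). Suppose that $U_{j-1}\ne X$. The nilpotent algebra $\cA(X)$ acts on $V/U_{j-1}$ and annihilates a non-zero graded subspace. The preimage of this subspace is a subrepresentation contained in $U_j$. Thus the filtration increases strictly until it reaches $X$.

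(3)$\Rightarrow$(4). By \eqref{Eq:Sums} we have $\cA(X^r)\subset\cA(X)\otimes M_r(k)$, and this algebra is nilpotent.

(4)$\Rightarrow$(5) is clear.

(5)$\Rightarrow$(3). The spans of the monomials of length at most $l$ increase strictly with $l$ until they fill $\cA(X)$. So $\cA(X)$ is spanned by monomials of length at most $n^2$. By Lemma~\ref{Lem:Wed}, it suffices to show that each such monomial $u$ is nilpotent.

If $u$ has no conormal letters, this follows from acyclicity. Otherwise, let $\xi^{(1)}_{a_1},\dots,\xi^{(s)}_{a_s}$ be its conormal letters, read from right to left. We have $s\le r$. Let $e_1,\dots,e_r$ be the standard basis of $k^r$, let $E_{ij}$ be the matrix units, and put
\[
\eta=\xi^{(1)}\otimes E_{21}+\dots+\xi^{(s-1)}\otimes E_{s,s-1}+\xi^{(s)}\otimes E_{1s}\in\cN(X^r).
\]
Let $\tilde u$ be obtained from $u$ by replacing each $x_a$ with $x_a\otimes1$ and each $\xi^{(j)}_{a_j}$ with $\eta_{a_j}$. Then
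\[
\tilde u(v\otimes e_1)=u(v)\otimes e_1\qquad\text{for all } v\in V.
\]
By (5), $\tilde u$ is nilpotent. Hence so is $u$.

(2)$\Rightarrow$(6). The codimension of $\cO_X$ is $\dim\Ext^1(X,X)$, and $\dim\cO_X=\dim Y_m$. Now apply \eqref{Eq:Dim} to the conormal filtration.

(6)$\Rightarrow$(1). The irreducible closed set $R_{\be^m}*\dots*R_{\be^1}$ contains $\cO_X$. By \eqref{Eq:Dim}, its dimension is at most $\dim\cO_X$. So it equals $\overline{\cO}_X$.
\end{proof}

The next consequence is not visible from the definition of the monoid.

\begin{corollary}\label{Cor:Add}
If $\overline{\cO}_X\in\mathcal C(Q)$, then $\overline{\cO}_{X'}\in\mathcal C(Q)$ for every direct summand $X'$ of a power of $X$. Thus membership in $\mathcal C(Q)$ depends only on the set of indecomposable summands.
\end{corollary}

\begin{proof}
If $X'$ is a direct summand of $X^r$, then $\cA(X')$ is a subquotient of $\cA(X^r)$ by \eqref{Eq:Sums}. The latter algebra is nilpotent.
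\end{proof}

\begin{example}
Let $Q$ be the wild quiver with five sources joined to one sink, and let $\bd=(2;1,1,1,1,1)$. Consider a representation given by non-zero vectors $v_1,\dots,v_5\in k^2$, spanning lines $\ell_1,\dots,\ell_5$. A conormal vector consists of five linear forms with $\xi_j(v_j)=0$ and $\sum v_j\otimes\xi_j=0$. For three distinct lines, the corresponding nilpotent matrices of rank one are linearly independent.

Suppose that $\ell_1=\ell_2=\ell_3$ and that there are no other coincidences. Then $\xi_4=\xi_5=0$, and the conormal filtration has layers
\[
\bd^1=(1;1,1,1,0,0),\qquad \bd^2=(1;0,0,0,1,1).
\]
The orbit closure is $R_{\bd^2}*R_{\bd^1}$, of codimension $-\langle\bd^1,\bd^2\rangle=2$.

Suppose instead that the only coincidences are $\ell_1=\ell_2$ and $\ell_3=\ell_4$. The orbit again has codimension two. Now a general conormal vector has $\ker\xi_1\cap\ker\xi_3=0$, so $U_1=0$. By Corollary~\ref{Cor:Div}, this orbit closure has no factor $R_\be$ with $\be\ne0$ on the right.
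\end{example}

\begin{remark}
A linear space of nilpotent matrices need not be simultaneously triangularizable \cite{MOR}. This is why our proof passes to $X^r$ in condition (5).
\end{remark}

\section{Lusztig sheaves on orbit closures: proof of Theorem C}\label{Sec:C}

In this section $k=\mathbb C$. Consider the morphisms $\pi$ of \eqref{Eq:Collapse} for which $F_m=V$ and each layer is concentrated at one vertex. A \emph{Lusztig sheaf} is a simple perverse sheaf on $R_\bd$ such that some shift of it is a direct summand of $R\pi_*\mathbb C$ for one of these morphisms. We use Lusztig's theorem that the singular support of every Lusztig sheaf is contained in $\Lambda_\bd$, see \cite[\S13]{L1}. Since $\Aut(X)$ is connected, $\IC(\overline{\cO}_X)$ is the only simple equivariant perverse sheaf with support $\overline{\cO}_X$.

\begin{proof}[Proof of Theorem C]
a) Let $Y_m\to\overline{\cO}_X$ be the desingularization of Theorem~B. Order the vertices so that the target of each arrow precedes its source. Filtering each layer $F_j/F_{j-1}$ by the vertices in this order gives a refinement of $F_\bullet$ by subrepresentations, and it is the only refinement with these dimension vectors. So $Y_m\to R_\bd$ is one of the morphisms in the definition above. By the decomposition theorem \cite{BBD}, the direct image of the constant sheaf under a desingularization contains a shift of the intersection complex as a direct summand.

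b) If $\overline{\cO}_M\in\mathcal C(Q)$, then $\IC(\overline{\cO}_M)$ is a Lusztig sheaf by a). If it is a Lusztig sheaf, then its singular support lies in the nilpotent variety by Lusztig's theorem.

Suppose finally that the singular support lies in the nilpotent variety. It contains the conormal bundle of $\cO_M$. Put $X=X_1\oplus\dots\oplus X_t$. Then $X^{n^2}$ is a direct summand of $M$. By \eqref{Eq:Sums}, the conormal bundle of $\cO_{X^{n^2}}$ also lies in the nilpotent variety. Theorem~B gives $\overline{\cO}_X\in\mathcal C(Q)$, and Corollary~\ref{Cor:Add} gives $\overline{\cO}_M\in\mathcal C(Q)$.
\end{proof}

\section{Rigid modules over preprojective algebras: proof of Theorem D}\label{Sec:D}

The relation between rigidity and open orbits in conormal spaces is well known; see \cite{La} for a recent account in Dynkin type. We prove the part that we need.

\begin{lemma}\label{Lem:Rigid}
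Let $N=(x,y)$ be a rigid $\Pi$-module of dimension vector $\bd$ with restriction $X$. Then the orbit $\Aut(X)y$ is open in $\cN(X)$, and $(x,\xi)\in\Lambda_\bd$ for all $\xi\in\cN(X)$.
\end{lemma}

\begin{proof}
For $\xi\in\cN(X)$, the matrices
\[
\begin{pmatrix}x&0\\0&x\end{pmatrix},\qquad
\begin{pmatrix}y&\xi\\0&y\end{pmatrix}
\]
define a self-extension of $N$. It splits, so $\xi=gy-yg$ for some $g\in\End(X)$. Hence $\Aut(X)y$ is open in $\cN(X)$.

For $t\in k^*$ the orbit of $ty$ is open as well, so $(x,ty)\simeq(x,y)$. Let $u$ be a monomial in the $x_a$ and $y_a$ containing $s\ge1$ letters $y_a$. Then $u$ is conjugate to $t^su$ for all $t\in k^*$, so it is nilpotent. Monomials in the $x_a$ alone are nilpotent by acyclicity. By Lemma~\ref{Lem:Wed} we get $(x,y)\in\Lambda_\bd$. Since $\Lambda_\bd$ is closed and invariant, it contains $\{x\}\times\cN(X)$.
\end{proof}

\begin{proof}[Proof of Theorem D]
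The module $N^r$ is rigid for every $r$. Applying Lemma~\ref{Lem:Rigid} to it, we see that $X$ satisfies condition (4) of Theorem~B. So the conormal filtration exhausts $X$.

Since $y\in\cN(X)$, we have $yU_j\subset U_{j-1}$. Thus the $U_j$ are $\Pi$-submodules, and the reversed arrows act by zero on the layers. The layers are rigid representations of $Q$ by Theorem~A.

By the same theorem, the dimension vectors of the layers determine $\overline{\cO}_X$, and hence $X$. Finally, $\Aut(X)$ has at most one open orbit in the vector space $\cN(X)$. By Lemma~\ref{Lem:Rigid}, $X$ therefore determines $N$.
\end{proof}

\end{document}
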